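\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\QED}{\hfill $\square$\vspace{2mm}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Convergent Birkhoff vs. Darboux integrability]
{Convergence versus Darboux integrability in Birkhoff normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that an analytic Hamiltonian system which is integrable by Darboux
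functions near an equilibrium admits a convergent Birkhoff normalization if
the exponents are algebraic, or if the small divisors are at worst
exponentially small, or if the equilibrium is real, elliptic and nonresonant.
The condition on the small divisors is optimal. We also give a necessary and
sufficient condition for convergence which involves no first integrals.
\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a real or complex analytic Hamiltonian with $n$ degrees of freedom
and with an equilibrium at the origin. In suitable complex linear canonical
coordinates, the semisimple part of its quadratic part is
$H_{ss}=\sum\gamma_jx_jy_j$, and the numbers $\gamma_j$ are the frequencies.
This paper compares two properties of $H$:

1) {\it Convergent Birkhoff}: one can achieve $\{H,H_{ss}\}=0$ by a local
analytic canonical transformation, which is required to be real when $H$ is
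real.

2) {\it Darboux integrability}: $H$ has $n$ functionally independent first
integrals in involution, each of the form
$G=f_1^{\lambda_1}\cdots f_s^{\lambda_s}$, where the $f_i$ are nonzero
holomorphic germs and the {\it exponents} $\lambda_i$ are complex numbers.
Such a {\it Darboux function} is multivalued, and all conditions on it are
understood as conditions on the closed meromorphic form $dG/G$. The integrals
may be complex even if $H$ is real.

The closest earlier results are the following.

a) If the $n$ integrals are analytic, then convergent Birkhoff holds. This is
the main theorem of Zung \cite{Zung1}. It followed results of R\"ussmann
\cite{Russmann1}, Vey \cite{Vey}, Ito \cite{Ito1,Ito2}, and Kappeler, Kodama
and N\'emethi \cite{KKN}, in which the resonances or the degeneracy of the
integrals were restricted.

b) Zung extended his theorem to non-Hamiltonian systems \cite{Zung2}, and more
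recently to meromorphic integrals, i.e. to integer exponents \cite{Zung3}; see
also his survey \cite{Zung4}. The Darboux case is left open in \cite{Zung3}.
The obstacle, pointed out there, is that the formal torus action associated to
the system need not preserve a Darboux integral. Thus the orbits of the torus
no longer provide cycles on the level sets.

c) With fewer integrals, convergence is known under a small divisor condition
together with a condition on the formal normal form. R\"ussmann
\cite{Russmann2} and Bruno \cite{Bruno} treated normal forms which are
functions of $H_{ss}$. Stolovitch \cite{Stolovitch1,Stolovitch2} treated
families of commuting vector fields whose normal forms are combinations of
equally many diagonal linear fields, and whose lowest order parts are
independent.

Our first purpose is to settle the Darboux case.

\begin{thm}
\label{thm:main}
A real (resp., complex) analytic Hamiltonian system which is Darboux
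integrable near an equilibrium admits a real (resp., complex) convergent
Birkhoff normalization in each of the following cases:

i) The exponents are algebraic numbers.

ii) There is a constant $C$ such that
\begin{equation}
\label{eq:E}
|k\cdot\gamma|\geq e^{-C|k|}\quad\text{for all } k\in\bbZ^n
\text{ with } k\cdot\gamma\neq0 .
\end{equation}

iii) $H$ is real, and the equilibrium is elliptic and nonresonant (the
$\gamma_j$ are purely imaginary and rationally independent).
\end{thm}

Case i) contains the Hamiltonian theorems of a) and b). In cases i) and ii)
all resonances are allowed, and no case requires the integrals to be
nondegenerate. Condition (\ref{eq:E}) is strictly weaker than Bruno's
condition, and it is the exact condition on the frequencies:

\begin{thm}
\label{thm:sharp}
For every $\gamma\in\bbC^n$ which does not satisfy (\ref{eq:E}), there is a
Darboux integrable holomorphic Hamiltonian with frequencies $\gamma$ which has
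no convergent Birkhoff normalization. It can be taken real if $\gamma$ is
real.
\end{thm}

Part of the conclusion survives in all cases. Denote by $H^S$ the formal
series which equals $H_{ss}$ in formal normalizing coordinates. We will see
that {\it $H^S$ converges for every Darboux integrable system}.

Our second purpose is to remove the first integrals from the hypothesis. By a
{\it distribution} we mean a linear subspace, over the field of meromorphic
germs, of the space of meromorphic vector fields at $0$. Its rank and its
singularities are arbitrary, and it need not be involutive or invariant. It is
{\it isotropic} if the symplectic form vanishes on it. A formal vector field
$Z$ is {\it tangent} to the distribution with basis $Y_1,\dots,Y_p$ if
$Z\wedge Y_1\wedge\dots\wedge Y_p=0$.

\begin{thm}
\label{thm:criterion}
An analytic Hamiltonian admits a convergent Birkhoff normalization if and only
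if its formal torus action is tangent to an isotropic distribution. If the
frequencies satisfy Bruno's condition, it is enough that the single formal
vector field $X_{H^S}$ be tangent to an isotropic distribution.
\end{thm}

Theorem \ref{thm:criterion2} gives a more precise formulation. The theorem of
\cite{Zung1} is the case of the distribution spanned by $n$ commuting
Hamiltonian fields, and the theorem of R\"ussmann and Bruno is the case of the
distribution spanned by $X_H$.

As in \cite{Zung1}, we normalize by proving that the torus action converges.
We rescale the system and work near a single generic orbit of the linear torus
action, where the singularities of the integrals disappear. The use of lowest
order parts for such a purpose goes back to \cite{Ito1,Stolovitch2}. The
Mineur--Arnold period integral used in \cite{Zung1} is then replaced by a mean
value over a torus which does not lie on a leaf, but has dense families of
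directions tangent to the leaves.

Section \ref{section:preliminary} fixes the notation, and Section
\ref{section:mean} proves the mean value formula. Theorems \ref{thm:main},
\ref{thm:criterion} and \ref{thm:sharp} are proved in Sections
\ref{section:Darboux}, \ref{section:isotropic} and \ref{section:examples}
respectively. Section \ref{section:isotropic} uses a linearization lemma of
Bruno type, whose proof is postponed to Section \ref{section:linearization}.

\section{Preliminaries}
\label{section:preliminary}

We write $z=(x,y)\in\bbC^{2n}$, $\beta=\sum x_jdy_j$, $\omega=d\beta$ and
$i_{X_H}\omega=-dH$. The rings of convergent and of formal power series in $z$
are $\cO$ and $\hO$. Put
$$
\cR=\{k\in\bbZ^n \mid k\cdot\gamma=0\},\qquad
\ft=\{a\in\bbC^n \mid k\cdot a=0\ \ \forall k\in\cR\},\qquad r=\dim\ft .
$$
We assume $r\geq1$, since otherwise $H_{ss}=0$ and there is nothing to prove.
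For $a\in\ft$ put
$$
Q_a=\sum a_jx_jy_j,\qquad
\partial_a=X_{Q_a}=\sum a_j\Big(y_j\frac{\partial}{\partial y_j}
-x_j\frac{\partial}{\partial x_j}\Big).
$$
Note that $\beta(\partial_a)=Q_a$. Let $\Phi$ be a formal Birkhoff
normalization tangent to the identity, so that $\{H\circ\Phi,H_{ss}\}=0$. The
{\it formal action functions} and the generators of the {\it formal torus
action} are
$$
F_a=Q_a\circ\Phi^{-1},\qquad Z_a=X_{F_a}\qquad(a\in\ft).
$$
They commute with $H$ and $X_H$ respectively, and $H^S=F_\gamma$.

On each space of finite jets of tensor fields, the Lie derivative
$\cL_{Z_\gamma}$ is the semisimple part of $\cL_{X_H}$. Its eigenvalues have
the form $k\cdot\gamma$ with $k\in\bbZ^n$, and $\cL_{Z_a}$ acts on the
corresponding eigenspace as the scalar $k\cdot a$. Hence $Z_a$ and $F_a$ do
not depend on the choice of $\Phi$, and on each such space $\cL_{Z_a}$ is a
polynomial in $\cL_{X_H}$. A holomorphic vector field which is formally
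periodic is periodic, so Propositions 1.3 and 2.3 of \cite{Zung1} can be
stated as follows.

\begin{prop}[Zung]
\label{prop:torus}
A real (resp., complex) analytic Hamiltonian admits a real (resp., complex)
convergent Birkhoff normalization if and only if $F_a$ converges for every
$a\in\ft$. \QED
\end{prop}

Call a holomorphic tensor field $\tau\neq0$ {\it semi-invariant} if
$\cL_{X_H}\tau=\kappa\tau$ with $\kappa\in\cO$. The next lemma is a form of
the toric conservation principle of \cite{Zung3}.

\begin{lemma}
\label{lemma:conservation}
i) If $\tau$ is semi-invariant, then $\cL_{Z_a}\tau=\kappa_a\tau$ with
$\kappa_a\in\hO$. There is a {\rm weight} $k\in\bbZ^n$ such that
$\kappa(0)=k\cdot\gamma$ and $\kappa_a(0)=k\cdot a$, and the lowest order part
of $\tau$ is an eigenvector of $\cL_{\partial_a}$ with eigenvalue $k\cdot a$,
for all $a\in\ft$.

ii) If $\alpha$ is a closed meromorphic 1-form with $\alpha(X_H)=0$, then its
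denominator is semi-invariant, $\cL_{Z_a}\alpha=0$, and $\alpha(Z_a)$ is a
constant.
\end{lemma}

{\bf \emph{Proof}}. Submodules of $\hO^N$ are closed in the Krull topology. So
a module of formal tensors (or of pairs of them) which is stable under
$\cL_{X_H}$ is stable under $\cL_{Z_a}$. For i), apply this to $\hO\tau$ and
take lowest order parts. In ii) we have $\cL_{X_H}\alpha=0$. Hence the
principal ideal of those $g\in\cO$ for which $g\alpha$ is holomorphic is
stable under $X_H$, and its generator $g$ is semi-invariant. The module
generated by the pair $(g,g\alpha)$ is stable under $\cL_{X_H}$, hence under
$\cL_{Z_a}$. This gives $0=\cL_{Z_a}\alpha=d(\alpha(Z_a))$. \QED

Convergence will always be tested with the following theorem of Eakin and
Harris \cite{EH}.

\begin{thm}[Eakin--Harris]
\label{thm:EH}
Let $\pi:(\bbC^m,0)\to(\bbC^{2n},0)$ be a holomorphic germ of generic rank
$2n$. If $F\in\hO$ and $F\circ\pi$ converges, then $F$ converges. \QED
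\end{thm}

Finally, following \cite{Stolovitch1}, we attach small divisors to a linear
subspace $W\subset\ft$. Put $\|k\|_W=\max\{|k\cdot a| : a\in W,\ |a|\leq1\}$
and
$$
\delta_W(m)=\min\big(\{1\}\cup\{\|k\|_W : k\in\bbZ^n\setminus\cR,\
|k|\leq m\}\big).
$$
We call $W$ {\it dense} if $\delta_W(m)>0$ for all $m$. This holds whenever
$\gamma\in W$. We will use two stronger conditions:
$$
{\rm(E)}\quad \sup_{m\geq1}\frac1m\log\frac1{\delta_W(m)}<\infty,
\qquad\qquad
{\rm(B)}\quad \sum_{\nu\geq0}2^{-\nu}\log\frac1{\delta_W(2^\nu)}<\infty .
$$
Both pass to larger subspaces. For $W=\bbC\gamma$ they are Condition
(\ref{eq:E}) and Bruno's condition. The space $\ft$ satisfies both, because it
has a basis of integer vectors.

\section{A mean value formula for action functions}
\label{section:mean}

In this section $\cF$ is an isotropic involutive distribution of rank $p$,
which is the kernel of a semi-invariant decomposable holomorphic
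$(2n-p)$-form $\Omega$.

Let $\rho^{(1)},\dots,\rho^{(r)}$ be a basis of $\ft\cap\bbZ^n$. The vectors
$(-\rho^{(j)},\rho^{(j)})$ are the first $r$ columns of some
$M\in GL(2n,\bbZ)$. Choose a point $w\in(\bbC^*)^{2n}$ at which the lowest
order part of $\Omega$ does not vanish, and substitute
\begin{equation}
\label{eq:chart}
z_j=t\,w_j\,e^{i(M\zeta)_j},\qquad
\zeta=(\theta,b)\in V=(\bbC/2\pi\bbZ)^r\times B .
\end{equation}
Here $B\subset\bbC^{2n-r}$ is a polydisc centered at $0$, which we shrink when
necessary, and $t$ is treated as a parameter ($dt=0$). Formal functions,
forms, and vector fields vanishing at $0$ become power series in $t$ with
coefficients holomorphic on $V$. We call such a series {\it convergent} if it
converges in a neighborhood of $V\times\{0\}$ in $V\times\bbC$. Holomorphic
germs give convergent series. A {\it map} will mean a series of the form
$\zeta+O(t)$. Maps form a group under composition, and $\Phi$ becomes a map,
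denoted by $\phi$. If $\psi$ is a convergent map and $F\in\hO$, then by
Theorem \ref{thm:EH} the series $F$ converges as soon as $F\circ\psi$
converges near $(\zeta,t)=(0,0)$.

The fields $\partial_a$ become the constant fields in the $\theta$-directions,
and
\begin{equation}
\label{eq:Fourier}
\partial_ae^{il\cdot\theta}=(k\cdot a)\,e^{il\cdot\theta}
\qquad\text{if } k\cdot\rho^{(j)}=l_j \text{ for all } j .
\end{equation}
For each $l\in\bbZ^r\setminus\{0\}$ there is such a $k\in\bbZ^n\setminus\cR$
with $|k|\leq{\rm const}\cdot|l|$. In particular, if $W$ is dense, a series
annihilated by all $\partial_a$, $a\in W$, does not depend on $\theta$. We
write $[\,\cdot\,]$ for the mean value under real translations of $\theta$.

By Lemma \ref{lemma:conservation}, $\Omega$ is the product of a power of $t$,
a function $e^{il\cdot\theta}$, and a convergent form $\Omega_0+O(t)$, where
$\Omega_0$ is independent of $\theta$ and nonzero at $b=0$. Divide the
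coordinates $\zeta$ into two groups $u=(u_1,\dots,u_{2n-p})$ and
$v=(v_1,\dots,v_p)$ so that the coefficient of
$du_1\wedge\dots\wedge du_{2n-p}$ in $\Omega_0$ has no zero in $B$. Then $\cF$
has a convergent frame
\begin{equation}
\label{eq:frame}
Y_j=\frac{\partial}{\partial v_j}+\sum_iA_{ij}\frac{\partial}{\partial u_i},
\qquad j=1,\dots,p,
\end{equation}
where the $A_{ij}$ are, up to sign, quotients of coefficients of $\Omega$. A
vector tangent to $\cF$ is determined by its $v$-component, and therefore
$[Y_j,Y_k]=0$.

Say that a series has {\it linear growth} if, for some $C$, its coefficient of
$t^m$ is a trigonometric polynomial in $\theta$ of degree at most $Cm$, for
every $m\geq0$. For a given $C$ this property is preserved by products,
inverses, derivatives in $\zeta$, and substitutions $\zeta\mapsto\zeta+\xi$
where $\xi=O(t)$ has the same property. The $A_{ij}$ have linear growth, and
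so do the components of $Z_a$.

We will slide maps along the leaves. If $K$ is a map and
$\sigma=(\sigma_1,\dots,\sigma_p)$ consists of series which are $O(t)$, put
$$
K^\sigma(\zeta)=\exp\Big(\sum_j\sigma_j(\zeta)Y_j\Big)(K(\zeta)),
\quad\text{i.e.}\quad
g\circ K^\sigma=\sum_{\nu\in\bbN^p}\frac{\sigma^\nu}{\nu!}\,(Y^\nu g)\circ K .
$$
Then $v\circ K^\sigma=v\circ K+\sigma$. The flows of the $Y_j$ preserve every
field which commutes with them, and differentiating the times $\sigma_j$ only
produces multiples of the $Y_j$. Hence:

\smallskip
$(*)$ \ {\it If $Z$ commutes with all the $Y_j$ and $\partial_aK-Z\circ K$ is
tangent to $\cF$, then $\partial_aK^\sigma-Z\circ K^\sigma$ is tangent to
$\cF$.}
\smallskip

\noindent
Here a vector field along a map $K$ is called tangent to $\cF$ if it is a
combination of the $Y_j\circ K$. The same construction applies to a formal
commuting frame of the form (\ref{eq:frame}).

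\begin{prop}
\label{prop:mean}
Let $W\subset\ft$ be dense and let $\psi$ be a map. Suppose that $Z_a$ and
$\partial_a\psi$ are tangent to $\cF$ for all $a\in W$. Then
\begin{equation}
\label{eq:mean}
[F_a\circ\psi]=[(\psi^*\beta)(\partial_a)]\qquad\text{for all } a\in\ft .
\end{equation}
If moreover $\psi$ is convergent, then $F_a$ converges for all $a\in W$.
\end{prop}

{\bf \emph{Proof}}. The formal foliation $\cF'=\phi^*\cF$ is isotropic, and
has a commuting frame $Y'_j$ of the form (\ref{eq:frame}). By Lemma
\ref{lemma:conservation} it is invariant under all $\partial_a$, $a\in\ft$. So
$[\partial_a,Y'_j]$ is tangent to $\cF'$ with zero $v$-component, and it
vanishes. Put $K=\phi^{-1}\circ\psi$. For $a\in W$, both $\partial_a$ and
$\partial_aK$ are tangent to $\cF'$.

Slide $K$ along $\cF'$: put $K_\tau=K^{\tau\sigma}$ with $\sigma=v-v\circ K$
and $0\leq\tau\leq1$. Each coefficient of $K_\tau$ is a polynomial in $\tau$,
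and $v\circ K_1=v$. Let $a\in W$. By $(*)$ with $Z=0$, the field
$\partial_aK_1$ is tangent to $\cF'$. It has the same $v$-component as
$\partial_a$, so it equals $\partial_a$. Since $W$ is dense, $K_1-\zeta$ does
not depend on $\theta$, and therefore $\partial_aK_1=\partial_a$ for {\it all}
$a\in\ft$.

Now let $a\in\ft$. Sliding back from $K_1$ and using $(*)$ with
$Z=\partial_a$, we find that $\partial_aK_\tau-\partial_a$ is tangent to
$\cF'$. So is $\dot K_\tau=dK_\tau/d\tau$. By isotropy,
$$
\omega(\dot K_\tau,\partial_aK_\tau)=\omega(\dot K_\tau,\partial_a)
=\frac{d}{d\tau}\,Q_a\circ K_\tau .
$$
On the other hand, Cartan's formula gives
$$
\frac{d}{d\tau}(K_\tau^*\beta)(\partial_a)
=\omega(\dot K_\tau,\partial_aK_\tau)+\partial_a\big(\beta(\dot K_\tau)\big),
$$
and the last term has mean zero. Thus
$[(K_\tau^*\beta)(\partial_a)-Q_a\circ K_\tau]$ does not depend on $\tau$. It
vanishes at $\tau=1$, because $\beta(\partial_a)=Q_a$. At $\tau=0$ we have
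$Q_a\circ K=F_a\circ\psi$, and $K^*\beta-\psi^*\beta$ is exact because $\Phi$
is canonical. This proves (\ref{eq:mean}).

For $a,a'\in W$ we have
$\partial_{a'}(F_a\circ\psi)=\omega(\partial_{a'}\psi,Z_a\circ\psi)=0$. So
$F_a\circ\psi$ equals its mean value, which is convergent by (\ref{eq:mean})
when $\psi$ is. \QED

\section{Torus actions for Darboux integrable systems}
\label{section:Darboux}

Cases i) and ii) of Theorem \ref{thm:main} come from the following statement,
which also covers noncommutative integrability ($s>n$).

\begin{thm}
\label{thm:forms}
Let $\alpha_1,\dots,\alpha_s$ be closed meromorphic 1-forms such that
$\alpha_i(X_H)=0$, $\alpha_1\wedge\dots\wedge\alpha_s\neq0$, and the common
kernel $\cF$ of the $\alpha_i$ is isotropic. Put
$$
W=\{a\in\ft\mid\alpha_1(Z_a)=\dots=\alpha_s(Z_a)=0\}.
$$
If $W$ is dense, then $F_a$ converges for all $a\in W$. If $W$ satisfies
{\rm(E)}, then $H$ admits a convergent Birkhoff normalization.
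\end{thm}

{\bf \emph{Proof}}. Let $g$ be the product of the denominators of the
$\alpha_i$. Then $g$ and $\Omega=g\,\alpha_1\wedge\dots\wedge\alpha_s$ are
semi-invariant. We use the chart (\ref{eq:chart}), with $w$ chosen so that
neither of their lowest order parts vanishes at $w$. Write $\alpha$ for the
column of the forms $\alpha_i$, and $c(a)=\alpha(Z_a)\in\bbC^s$. We have
$$
\alpha=N\,(du-A\,dv),\qquad N_{ij}=\alpha_i(\partial/\partial u_j).
$$
Each of $g$ and $g\det N$ is a power of $t$ times an invertible convergent
series. So there is $d\geq0$ such that $t^d\alpha$ and $t^dN^{-1}$ are
convergent series. We will use the identity
\begin{equation}
\label{eq:homotopy}
(\zeta+\xi)^*\alpha-\alpha=d\int_0^1\alpha_{\zeta+\tau\xi}(\xi)\,d\tau ,
\end{equation}
which holds for every closed 1-form and every map $\zeta+\xi$.

{\it Step 1. There is a convergent map $\psi$ with
$(\psi^*\alpha)(\partial_a)=c(a)$ for all $a\in\ft$.} Let $m=4d+2$, let
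$\phi_m$ be the truncation of $\phi$ modulo $t^m$, and put
$\alpha'=\phi_m^*\alpha$. By (\ref{eq:homotopy}), the forms $\alpha'$ and
$\phi^*\alpha$ differ by an exact form, and therefore
$[\alpha'](\partial_a)=c(a)$. By Lemma \ref{lemma:conservation},
$\phi^*\alpha$ does not depend on $\theta$, and therefore
$\alpha'-[\alpha']=O(t^{m-d})$. This last form is convergent and closed, and
its periods vanish. Hence
$$
\alpha'=[\alpha']+dh,\qquad h\text{ convergent},\quad h=O(t^{m-d}).
$$
We look for a vector $\xi$, having only $u$-components, such that
\begin{equation}
\label{eq:implicit}
\int_0^1\alpha'_{\zeta+\tau\xi}(\xi)\,d\tau=-h .
\end{equation}
The left-hand side is $N'\xi+t^{-d}O(|\xi|^2)$, where
$N'=(N\circ\phi_m)(I+O(t))$, so that $t^dN'^{-1}$ is convergent. Put
$\xi=t^{2d+1}\xi'$ and multiply (\ref{eq:implicit}) by $t^{-2d-1}N'^{-1}$. The
equation becomes $\xi'=t\,R(\zeta,t,\xi')$, with $R$ holomorphic near
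$V\times\{0\}\times\{0\}$. The implicit function theorem gives a unique
convergent solution. By (\ref{eq:homotopy}), the map
$\psi=\phi_m\circ(\zeta+\xi)$ satisfies $\psi^*\alpha=[\alpha']$, which
finishes this step.

In particular $\partial_a\psi$ is tangent to $\cF$ for $a\in W$, and the first
assertion of the theorem follows from Proposition \ref{prop:mean}.

{\it Step 2. The remaining action functions.} Assume (E), and fix $a'\in\ft$.
The field $U=\sum_i(N^{-1}c(a'))_i\,\partial/\partial u_i$ satisfies
$\alpha(U)=\alpha(Z_{a'})$, so $Z_{a'}-U$ is tangent to $\cF$. By isotropy,
for $a\in W$,
$$
\partial_a(F_{a'}\circ\psi)=\omega(\partial_a\psi,Z_{a'}\circ\psi)
=\omega(\partial_a\psi,U\circ\psi).
$$
Since $t^dU$ is convergent, this power series is convergent. Write
$F_{a'}\circ\psi=\sum_lP_l(b,t)e^{il\cdot\theta}$. Recall that a convergent
series is holomorphic on an arbitrarily wide strip in $\theta$ when $t$ is
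small enough. So by (\ref{eq:Fourier}), for every $\Lambda>0$ there is a
neighborhood of $(b,t)=(0,0)$ on which all the $P_l$, $l\neq0$, converge and
satisfy
$$
|P_l|\leq{\rm const}\cdot e^{-\Lambda|l|}/\delta_W(C_0|l|),
$$
where $C_0$ does not depend on $\Lambda$. By (E), if $\Lambda$ is large then
$\sum_{l\neq0}P_le^{il\cdot\theta}$ converges near $(\zeta,t)=(0,0)$. The mean
value $P_0$ converges by (\ref{eq:mean}). Thus $F_{a'}$ converges, and
Proposition \ref{prop:torus} applies. \QED

For elliptic equilibria we need one more lemma. When $\cR=0$ we have
$\ft=\bbC^n$, and we write $F_j,Z_j$ for $F_{e_j},Z_{e_j}$, where $(e_j)$ is
the standard basis.

\begin{lemma}
\label{lemma:elliptic}
Let $H$ be real, with a nonresonant elliptic equilibrium. If $H$ has a Darboux
first integral $G$ with $(dG/G)(Z_j)\neq0$, then $F_j$ converges.
\end{lemma}

{\bf \emph{Proof of Theorem \ref{thm:main}}}. For a Darboux first integral
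$G$, write
\begin{equation}
\label{eq:log}
\alpha=\frac{dG}{G}=\sum_i\lambda_i\frac{df_i}{f_i}+dh,
\end{equation}
with $h\in\cO$, $\lambda_i\neq0$, and $f_i$ irreducible and pairwise coprime.
These $\lambda_i$ are integer combinations of the original exponents. The
equation $\alpha(X_H)=0$ forces $f_i$ to divide $X_H(f_i)$, so $f_i$ is
semi-invariant, with some weight $k_i\in\bbZ^n$. Evaluating $\alpha(Z_a)$ and
$\alpha(X_H)$ at the origin gives
\begin{equation}
\label{eq:winding}
\alpha(Z_a)=\sum_i\lambda_i\,k_i\cdot a,\qquad
0=\sum_i\lambda_i\,k_i\cdot\gamma .
\end{equation}
Apply Theorem \ref{thm:forms} to the logarithmic differentials of the $n$
integrals, whose common kernel is Lagrangian. By (\ref{eq:winding}) we have
$\gamma\in W$. So $W$ is dense and $F_a$ converges for all $a\in W$. In
particular $H^S$ always converges, as announced in the introduction.

In case ii), $W$ satisfies (E) because it contains $\gamma$.

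In case i), Equation (\ref{eq:winding}) shows that $W$ has a basis of vectors
with algebraic coordinates. If $k\notin\cR$, then $k\cdot a\neq0$ for some
vector $a$ of this basis. Taking the norm of the algebraic number $k\cdot a$
gives Liouville's inequality $|k\cdot a|\geq c|k|^{-D}$, with $c>0$ and $D$
independent of $k$. So (E) holds again.

In case iii), for each $j$ either $e_j\in W$ or Lemma \ref{lemma:elliptic}
applies. Hence all the $F_j$ converge, and we conclude by Proposition
\ref{prop:torus}. \QED

{\bf \emph{Proof of Lemma \ref{lemma:elliptic}}}. Take $j=1$. We have $n\geq2$
by (\ref{eq:winding}). Let $f\mapsto f^*$ be the conjugation of Taylor
coefficients in real coordinates. It sends $x_1$ to a multiple of $y_1$,
because the eigenvalues $\pm\gamma_j$ are simple and purely imaginary. The
forms $\alpha+\alpha^*$ and $i(\alpha-\alpha^*)$ are again of the type
(\ref{eq:log}) and vanish on $X_H$, and one of them does not vanish on $Z_1$.
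So we may assume that $\alpha=\alpha^*$.

Let $(\hat x,\hat y)$ be the formal normalizing coordinates, so that
$F_j=\hat x_j\hat y_j$. The ideal $f_i\hO$ is closed and invariant under the
$Z_a$, so it contains the component of $f_i$ of weight $k_i$. This component
has the same lowest order part as $f_i$, hence it generates the ideal. It is a
monomial in $(\hat x,\hat y)$ times a series in $F_1,\dots,F_n$. Now an
irreducible element of $\cO$ remains irreducible in $\hO$ (for instance by
Artin's approximation theorem \cite{Artin}). So, up to a formal unit, each
$f_i$ is either one of the coordinates $\hat x_j,\hat y_j$, or a series in
$F_1,\dots,F_n$ which is divisible by no $F_j$.

By (\ref{eq:winding}), one of $\hat x_1,\hat y_1$ occurs. Since $\alpha$ is
real, both occur, with conjugate residues. Denote the corresponding
holomorphic germs by $f$ and $g$, and their residues by $\lambda$ and
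$\bar\lambda$. Then $\alpha(Z_1)=\bar\lambda-\lambda$, so $\lambda$ is not
real. The product $\Pi$ of the other $f_i$ does not lie in the prime ideal
$(f,g)\hO=(\hat x_1,\hat y_1)$.

Complete $f,g$ to holomorphic coordinates $(f,g,s)$, $s\in\bbC^{2n-2}$. Put
$e=\Pi\,\{f,g\}$, and let $X_\alpha$ be the Hamiltonian field of a primitive
of $\alpha$. The vector field
$$
P=fg\,\Pi\,X_\alpha=\Pi\,(\lambda gX_f+\bar\lambda fX_g)+fg\,X'
$$
is holomorphic, and so is $X'$. It satisfies
$$
Pf=f(-\bar\lambda e+gX'f),\qquad Pg=g(\lambda e+fX'g),\qquad Ps_i\in(f,g),
$$
and $PF_1=(\lambda-\bar\lambda)fg\,\Pi$. The germ $e(0,0,s)$ is not zero,
because $\{f,g\}(0)\neq0$. Let $d$ be its order, and let $s_0$ be a point
where its lowest order part does not vanish. Substitute
$$
f=t^{d+2}\xi,\qquad g=t^{d+2}\eta,\qquad s=t(s_0+s'),
$$
with $(t,\xi,\eta,s')$ near $0$, and lift $P$ so that $Pt=0$. Then $e$ is
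$t^d$ times a unit. Hence $P'=\pm iP/e$ is holomorphic, and with
$\mu=\pm i\lambda$ we have
$$
P'\xi=(\bar\mu+O(\eta))\,\xi,\qquad P'\eta=(\mu+O(\xi))\,\eta,\qquad
P's'_i\in(\xi,\eta),\qquad P't=0 .
$$
Moreover $R=P'F_1$ is holomorphic and lies in the ideal $(\xi,\eta)$.

Choose the sign so that ${\rm Re}\,\mu<0$. Along the flow of $P'$ in positive
real time, $\xi$ and $\eta$ decay exponentially, and $s'$ moves by
$O(|\xi|+|\eta|)$. Therefore
$$
F'=-\int_0^\infty R\circ\exp(\tau P')\,d\tau
$$
is holomorphic near $0$, lies in $(\xi,\eta)$, and solves $P'F'=R$. A formal
solution in the ideal $(\xi,\eta)$ is unique. Indeed, modulo terms of higher
degree in $(\xi,\eta)$, the field $P'$ multiplies $\xi^j\eta^kc(t,s')$ by
$j\bar\mu+k\mu$, which is not zero when $j+k>0$. So the pull-back of $F_1$
equals $F'$, and $F_1$ converges by Theorem \ref{thm:EH}. \QED

The question in \cite{Zung3} concerns general vector fields, and the answer
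carries over to them.

\begin{cor}
\label{cor:PD}
Let $X$ be a holomorphic vector field on $(\bbC^n,0)$ with $X(0)=0$. Suppose
that there are $p$ independent commuting meromorphic vector fields
$X_1=X,X_2,\dots,X_p$ with $n-p$ independent common Darboux first integrals.
If the exponents are algebraic, or if the eigenvalues of $X$ satisfy
(\ref{eq:E}), then $X$ admits a convergent Poincar\'e--Dulac normalization.
\end{cor}

{\bf \emph{Proof}}. The frequencies of the cotangent lift
$H=-\langle y,X(x)\rangle$ are the eigenvalues of $X$, up to sign. The
functions $\langle y,X_j(x)\rangle$ and the given integrals make $H$ Darboux
integrable. So the $Z_a$ converge. On jets they are polynomials in $X_H$,
hence they preserve $\bbC[[x]]$ and project to $\bbC^n$. The projections
generate a holomorphic torus action which preserves $X$, and the linear part
of the projection of $Z_\gamma$ is the semisimple part of the linear part of
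$X$. Linearizing this action by Bochner's theorem normalizes $X$. \QED

{\it Remark}. If $\cR=0$, then $H$ is a formal series in $F_1,\dots,F_n$ with
linear part $\sum\gamma_jF_j$. The constant term of $\alpha(X_H)=0$ then gives
$\alpha(Z_\gamma)=0$ for closed meromorphic forms with poles of any order. So
at a nonresonant equilibrium, case ii) of Theorem \ref{thm:main} remains true
when the integrals contain exponential factors $e^{f/g}$.

\section{Torus actions tangent to isotropic distributions}
\label{section:isotropic}

\begin{thm}
\label{thm:criterion2}
Let $W\subset\ft$ be a subspace which satisfies {\rm(B)}. If the fields $Z_a$,
$a\in W$, are all tangent to one isotropic distribution $\cD$, then $H$ admits
a convergent Birkhoff normalization.
\end{thm}

The ``if'' statements of Theorem \ref{thm:criterion} are the cases $W=\ft$ and
$W=\bbC\gamma$. For the ``only if'' statement, take the distribution spanned
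by the convergent fields $Z_a$.

{\bf \emph{Proof}}. {\it Step 1. Reduction to an invariant foliation.}
Intersections and kernels commute with the extension of scalars from
meromorphic germs to the fraction field of $\hO$. So there is a smallest
distribution $\cF\subset\cD$ to which all $Z_a$, $a\in W$, are tangent. The
map $Y\mapsto[X_H,Y]\bmod\cF$ is linear on $\cF$ over the meromorphic germs.
These $Z_a$ are tangent to its kernel, because they commute with $X_H$. By
minimality, $\cF$ is invariant under $X_H$.

Define $\cF$ by a decomposable holomorphic form $\Omega$ with coprime
coefficients. Then $\cL_{X_H}\Omega$ is a meromorphic, hence holomorphic,
multiple of $\Omega$. So $\Omega$ is semi-invariant, and by Lemma
\ref{lemma:conservation} the fields $Z_a$ preserve $\cF$. Thus the $Z_a$,
$a\in W$, are tangent to the distribution
$\{Y\in\cF\mid[Y,\cF]\subset\cF\}$, which is again the kernel of a linear map.
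By minimality $\cF$ is involutive, and Section \ref{section:mean} applies.

{\it Step 2. The action functions $F_a$ with $a\in W$.} Put
$E_a=\sum_j(\partial_av_j)Y_j$ for $a\in W$. These fields are convergent, have
linear growth, and are tangent to $\cF$. The field
$\partial_a\phi=Z_a\circ\phi$ is tangent to $\cF$ too. Slide $\phi$ along
$\cF$ to the map $K=\phi^\sigma$, where $\sigma=v-v\circ\phi$. By $(*)$,
$\partial_aK$ is tangent to $\cF$, and its $v$-component is $\partial_av$.
Hence $\partial_aK=E_a\circ K$. Lemma \ref{lemma:linearization} below now
gives a convergent map $\psi$ with $\partial_a\psi=E_a\circ\psi$ for $a\in W$.
By Proposition \ref{prop:mean}, $F_a$ converges for all $a\in W$.

{\it Step 3. The whole torus.} The fields $Z_a$, $a\in W$, are now convergent.
They have linear growth, and $\partial_a\phi=Z_a\circ\phi$. By Lemma
\ref{lemma:linearization} again, there is a convergent map $\psi'$ with
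$\partial_a\psi'=Z_a\circ\psi'$ for $a\in W$. The map $\phi^{-1}\circ\psi'$
preserves $\partial_a$ for $a\in W$, hence for all $a\in\ft$, since $W$ is
dense. So $(Z_az_j)\circ\psi'=\partial_a(z_j\circ\psi')$ converges for all
$a\in\ft$ and all $j$. Therefore all the $Z_a$ converge, and Proposition
\ref{prop:torus} applies. \QED

For example, let $G_1,\dots,G_p$ be independent analytic or Darboux functions
in involution, with any $p\leq n$. If the frequencies satisfy Bruno's
condition and $dH^S\wedge dG_1\wedge\dots\wedge dG_p=0$, then convergent
Birkhoff holds. Here is a situation in which the tangency hypothesis is
automatic.

\begin{cor}
Let $H$ be real, with a nonresonant elliptic equilibrium. Suppose that its
Birkhoff normal form $h(I)$, written in the real actions $I_1,\dots,I_n$, has
a definite Hessian at $0$. If $X_H$ preserves a Lagrangian distribution
spanned by real analytic vector fields, then $H$ admits a convergent Birkhoff
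normalization, and so it is analytically integrable.
\end{cor}

{\bf \emph{Proof}}. Let $Y$ be a real analytic field in the distribution. As
in Step 1 above, the formal fields $X_{I_j}$ preserve the distribution. Denote
the partial derivatives of $h$ by $h_j$ and $h_{jk}$. From
$$
[X_H,Y]=\sum_jh_j\,[X_{I_j},Y]-\sum_{j,k}h_{jk}\,Y(I_k)\,X_{I_j}
$$
we see that the last sum is tangent to the distribution. Its symplectic
product with $Y$ is therefore zero, i.e. $\sum h_{jk}Y(I_j)Y(I_k)=0$. The
series $Y(I_j)$ are real, so their lowest order terms and the definiteness of
the Hessian show that they all vanish. Hence the $X_{I_j}$ are symplectically
orthogonal to the Lagrangian distribution, i.e. tangent to it. Apply Theorem
\ref{thm:criterion}. \QED

\section{Divergent normalizations}
\label{section:examples}

Theorem \ref{thm:sharp} is the case $W=\bbC\gamma$ of the next proposition,
which shows that Condition (E) in Theorem \ref{thm:forms} is also optimal. The
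divergence comes from the classical linear small divisor equation. What
matters here is that the resulting systems are Darboux integrable.

\begin{prop}
\label{prop:sharp}
Let $\gamma\in W\subset\ft$, where $W$ does not satisfy {\rm(E)}. Then there
is a Darboux integrable Hamiltonian with frequencies $\gamma$, whose integrals
define the space $W$ as in Theorem \ref{thm:forms}, and which has no
convergent Birkhoff normalization.
\end{prop}

{\bf \emph{Proof}}. There is an infinite set
$\mathcal K\subset\bbZ^n\setminus\cR$ along which $\|k\|_W^{1/|k|}\to0$.
Passing to a subset, and replacing some pairs $(x_j,y_j)$ by $(y_j,-x_j)$, we
may assume that $\mathcal K\subset\bbN^n$ and that $\sum k_j\geq3$ on
$\mathcal K$. Put
$$
S(x)=\sum_{k\in\mathcal K}\frac{x^k}{\|k\|_W},\qquad
\Phi^{-1}(x,y)=(x,y+\nabla S(x)).
$$
This is a formal canonical transformation, and
$$
F_a=Q_a\circ\Phi^{-1}=Q_a+\sum_{k\in\mathcal K}\frac{k\cdot a}{\|k\|_W}\,x^k .
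$$
The series $F_a$ converges for $a\in W$. Let $H=F_\gamma$; it has real
coefficients if $\gamma$ is real, and it is normalized by $\Phi$. Take the
functions $F_a$, for $a$ in a basis of $W$, and the Darboux functions
$x^c=\prod x_j^{c_j}$, for $c$ in a basis of the annihilator of $W$ in
$\bbC^n$. Since $\{F_a,x^c\}=-(a\cdot c)x^c$, these are $n$ first integrals in
involution, and they define the space $W$. They are independent, because
$\partial F_a/\partial y_j=a_jx_j$ while the $x^c$ do not depend on $y$.

For some $j$, the integer $k\cdot\rho^{(j)}$ is nonzero for infinitely many
$k\in\mathcal K$. So $F_{\rho^{(j)}}$ diverges, and by Proposition
\ref{prop:torus} no normalization converges. \QED

For $W=\bbC\gamma$, the field $X_H$ and the Hamiltonian fields of the
functions $\log x^c$ are meromorphic and commute. So the theorem of
\cite{Zung3} does not extend to all Darboux integrable vector fields either.
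The following examples show the limits of our other hypotheses.

a) {\it Nonresonance in Theorem \ref{thm:main} iii).} Take
$\gamma=(i\nu_1,i\nu_2,-i\nu_1,-i\nu_2)$, with $\nu_1/\nu_2$ irrational and
$\nu$ real, such that $|k\cdot\nu|^{1/|k|}\to0$ along an infinite set of
$k\in\bbN^2$. Repeat the above construction with $W=\bbC\gamma$ and
$S=\sum(x_1^{k_1}x_2^{k_2}+x_3^{k_1}x_4^{k_2})/|k\cdot\nu|$. Then $H$ is real
and elliptic for the real structure $x_j^*=x_{j+2}$, $y_j^*=y_{j+2}$
($j=1,2$). It is Darboux integrable, and it has no convergent normalization.
Its quadratic part is indefinite. We do not know whether nonresonance can be
replaced in iii) by the definiteness of the quadratic part.

b) {\it Exponential factors at a resonant equilibrium.} The Hamiltonian
$H=x_2y_2+x_1^2(y_1-y_2)$ is a lift of Euler's equation. It has frequencies
$(0,1)$ and the first integral $y_2e^{-1/x_1}$. Let
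$f(x_1)=\sum_{m\geq2}(m-1)!\,x_1^m$. In the formal canonical coordinates
$\hat x=(x_1,x_2-f)$, $\hat y=(y_1+f'y_2,y_2)$ we have
$H=\hat x_2\hat y_2+\hat x_1^2\hat y_1$. So $H^S=(x_2-f(x_1))y_2$ diverges.

c) {\it Exponents which depend on the first integrals.} Take any nonresonant
$\gamma\in\bbC^3$ with $\gamma_1/\gamma_2<0$, put $J=x_3y_3$, and let
$$
H=H_{ss}+Jx_1y_1+\sum_{k_1+k_2\geq3}x_1^{k_1}x_2^{k_2}.
$$
The functions $H$, $J$ and $x_1^{\gamma_2}x_2^{-\gamma_1-J}$ are independent
and in involution. The formal flow of
$S=\sum x_1^{k_1}x_2^{k_2}/(k_1(\gamma_1+J)+k_2\gamma_2)$ normalizes $H$, and
gives $F_1=x_1y_1+x_1\partial S/\partial x_1$. This series diverges, even for
Diophantine $\gamma$, because the poles of its coefficients accumulate at
$J=0$.

d) {\it Bruno's condition in Theorem \ref{thm:criterion} is optimal for
$n=2$.} If it fails, we may assume that $\gamma_1/\gamma_2$ is a negative
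irrational non-Bruno number. By a theorem of P\'erez-Marco and Yoccoz
\cite{PMY}, there is a nonlinearizable holomorphic vector field on
$(\bbC^2,0)$ with eigenvalues $\gamma_1,\gamma_2$. It is formally
linearizable, so its cotangent lift satisfies $H^S=H$, and $X_{H^S}$ spans an
isotropic distribution. By the proof of Corollary \ref{cor:PD}, $H$ has no
convergent normalization. We make no such claim of optimality for $n\geq3$.

\section{Linearization near a torus}
\label{section:linearization}

It remains to prove the lemma used in Section \ref{section:isotropic}. It is a
version, in the chart (\ref{eq:chart}), of the linearization theorems of Bruno
\cite{Bruno} and Stolovitch \cite{Stolovitch1}, and we prove it by their
method of doubling the order.

\begin{lemma}
\label{lemma:linearization}
Let $W\subset\ft$ satisfy {\rm(B)}. Let $E_a$ be convergent vector fields with
linear growth, depending linearly on $a\in W$. If there is a map $K$ such that
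$\partial_aK=E_a\circ K$ for all $a\in W$, then there is a convergent one.
\end{lemma}

{\bf \emph{Proof}}. Write $E_a=\partial_a+R_a$, so that $R_a=O(t)$. For a
small $\kappa>0$ put
$$
D_\nu=\{\zeta\in V : |{\rm Im}\,\theta_j|,\ |b_j|<\kappa(1+2^{-\nu})
\text{ for all } j\}.
$$
Suppose that after $\nu$ changes of variables we have, with $m=2^\nu$,
\begin{equation}
\label{eq:induction}
R_a=O(t^m),\qquad |R_a|\leq|a|\ \text{ on } D_\nu\times\{|t|<s_\nu\},
\end{equation}
and that $R_a$ has linear growth with the original constant. This holds for
$\nu=0$ if $s_0$ is small.

Let $K=\zeta+\eta$ be a formal solution for the current fields, so that
$\partial_a\eta=R_a\circ K$. Since $W$ is dense, $\eta-[\eta]=O(t^m)$. The map
$\zeta+[\eta]$ preserves every $\partial_a$. Composing $K$ on the right with
its inverse, we may assume that $\eta=O(t^m)$. Then
$\partial_a\eta=R_a+O(t^{2m})$. Let $\xi$ be the part of $\eta-[\eta]$ of
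degree less than $2m$ in $t$. For every $a\in W$, the field $\partial_a\xi$ is
then the part of $R_a$ of degree less than $2m$. By (\ref{eq:Fourier}), $\xi$
has linear growth with the same constant.

This part of $R_a$ is a sum of at most $C_1m^{r+1}$ terms
$c(b)e^{il\cdot\theta}t^j$, where $C_1$ denotes a large constant independent
of $\nu$. By Cauchy's inequalities, each term is bounded on $D_\nu$ by
$|a|(|t|/s_\nu)^m$. By the Schwarz lemma, so is $R_a$. For each $l\neq0$
choose a unit vector $a\in W$ with $|k\cdot a|=\|k\|_W$ in
(\ref{eq:Fourier}). We obtain
$$
|\xi|\leq\frac{C_1m^{r+1}}{\delta_W(C_1m)}\Big(\frac{|t|}{s_\nu}\Big)^m .
$$
Define $s_{\nu+1}$ by
$$
(s_{\nu+1}/s_\nu)^m=\epsilon\,m^{-r-3}\,\delta_W(C_1m).
$$
On $D_\nu\times\{|t|<s_{\nu+1}\}$ we then have
$$
|\xi|\leq C_1\epsilon/m^2,\qquad |\partial_a\xi|\leq C_1\epsilon|a|,\qquad
|R_a|\leq\epsilon|a| .
$$
The margin between $D_{\nu+1}$ and $D_\nu$ is $\kappa/(2m)$. So if
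$\epsilon>0$ is small enough, independently of $\nu$, the map
$\chi_\nu=\zeta+\xi$ sends $D_{\nu+1}$ into $D_\nu$, and $\|D\xi\|\leq1/2$ on
$D_{\nu+1}$. The pulled back fields are
$$
\chi_\nu^*E_a=\partial_a+(I+D\xi)^{-1}(R_a\circ\chi_\nu-\partial_a\xi).
$$
The new remainder is $O(t^{2m})$, has linear growth with the same constant,
and is bounded by $2(1+C_1)\epsilon|a|\leq|a|$. This is (\ref{eq:induction})
for $\nu+1$.

By (B), the radii $s_\nu$ decrease to some $s_\infty>0$. The maps
$\chi_0\circ\dots\circ\chi_\nu$ converge as formal series in $t$ to a map
$\psi$ with $\partial_a\psi=E_a\circ\psi$. They differ from the identity by at
most $2C_1\epsilon$ on $(\bigcap D_\nu)\times\{|t|<s_\infty\}$. So for
$j\geq1$, the coefficient of $t^j$ in $\psi$ is bounded by
$2C_1\epsilon s_\infty^{-j}$ for real $\theta$ and small $b$. It is a
trigonometric polynomial of degree $O(j)$. Hence $\psi$ converges on any given
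strip in $\theta$ when $t$ is small enough. \QED

\end{document}
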